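\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sU}{\mathcal U}
\newcommand{\hol}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
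\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\title[The CHPP component]{On the CHPP component of the moduli space of surfaces with $p_g=q=2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alessandro and Catanese on CHPP surfaces. These surfaces form a unirational irreducible connected component of the moduli space of surfaces of general type, and no other component contains a surface with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$.

We find the equation of any such surface directly, from Riemann--Roch, the index theorem and the action of a theta group. Neither the Main Stream hypothesis nor the Gorenstein Assumption is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this note is to give an elementary treatment of the minimal complex surfaces of general type with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$.

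The first examples are due to Chen and Hacon \cite{CH}. Penegini and Polizzi \cite{PP} determined the connected component of the moduli space which contains them, and Alessandro and Catanese \cite{AC} described this component by one equation, which we now recall.

Let $D$ be an ample divisor of type $(1,2)$ on an Abelian surface $A'$, and let $V:=H^0(A',\hol_{A'}(D))$. The translations preserving the linear equivalence class of $D$ form a group $G\cong(\ZZ/2)^2$, which acts diagonally and freely on $\PP(V)\times A'=\PP^1\times A'$. Let $x_1,x_2$ be a canonical basis of $V$ (see Section \ref{s:not}), with dual basis $y_1,y_2$.

\begin{defin}
For $\la\in\CC$ set
$$X'(\la):=\{x_1(y_1^3+\la y_1y_2^2)+x_2(y_2^3+\la y_1^2y_2)=0\}\subset\PP^1\times A'.$$
If $X'(\la)$ has at most rational double points, then $X'(\la)/G$, or its minimal resolution, is called a {\bf CHPP surface}.
\end{defin}

Two more notions from \cite{AC} enter the statement. A component of the moduli space of surfaces with $p_g=q=2$ is of the {\bf Main Stream} if its surfaces have surjective Albanese map and their Albanese varieties cover an open subset of a moduli space of polarized Abelian surfaces. A surface with Albanese map of degree $3$ satisfies the {\bf Gorenstein Assumption} if the natural rational map from its canonical model to the projectivized Tschirnhaus bundle is an embedding.

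We prove the main theorem of \cite{AC} on these surfaces. (That paper also has results on surfaces with $K^2=6$, which we do not discuss.)

\begin{thm}\label{main}
The CHPP surfaces form an irreducible and unirational connected component $\mathfrak M$ of the moduli space of surfaces of general type. It is of the Main Stream, and all its surfaces satisfy the Gorenstein Assumption.

Moreover $\mathfrak M$ is the only component containing a surface with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$. In particular it is the component constructed in \cite{PP}.
\end{thm}

In \cite{AC} uniqueness is asserted among the components of the Main Stream in which some surface satisfies the Gorenstein Assumption. These restrictions disappear thanks to the following characterization.

\begin{thm}\label{char}
A minimal surface of general type is a CHPP surface if and only if it has $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$.
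\end{thm}

The conditions in Theorem \ref{char} are topological, so it shows at once that the CHPP surfaces form an open and closed set.

Let us compare with the earlier proofs. The one in \cite{AC} starts from a resolution due to Chen and Hacon \cite[Theorem 3.5]{CH}, which comes from generic vanishing theory and Fourier--Mukai inversion, and which assumes that the Albanese surface is simple. It then applies the structure theorem for Gorenstein triple covers \cite{CE}, analyses the singularities of $X'(\la)$, and follows the deformations of CHPP surfaces in the small and in the large.

Later Du, Jiang and Zhang \cite{DJZ} proved that every minimal surface of general type with $p_g=q=2$ and $K^2=5$ lies in the component of \cite{PP}, with no hypothesis on the degree. They use the Chen--Jiang decomposition, Xiao's results on genus $2$ fibrations, Fourier--Mukai inversion, cohomological rank functions and a Severi type inequality. Thus both statements above follow from the literature, and what we offer is a simpler proof, which uses none of the tools just listed.

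We keep the framework of these papers. The Albanese map $\al\colon S\to A$ determines a polarization $D$ on $A':=\Pic^0(A)$, say with $D^2=2\de$, and an \'etale cover $S'\to S$ of degree $\de^2$ which maps to $A'$. This goes back to \cite{CH}. The equivariant model in $\PP(V)\times A'$ comes from \cite{AC}. Writing $D'$ for the pull-back of $D$ to $S'$, the formula $K_{S'}D'=4\de^2$ and the idea of studying $|K_{S'}-D'|$ come from \cite{DJZ}. Two observations shorten the argument.

\begin{itemize}
\item We define $D$ by the determinant of the cohomology of the paracanonical bundles. Then $K_{S'}D'=4\de^2$ and $|K_{S'}-D'|\neq\emptyset$ follow from Riemann--Roch and K\"unneth, and we never need to know where the cohomology jumps.
\item If $K_S^2=5$, the degree of $K_{S'}-D'$ with respect to $K_{S'}$ is $\de^2$. The fixed part of an invariant subsystem comes from $S$, so its degree is a multiple of $\de^2$, and it must be zero. The index theorem then gives $\de=2$ and a pencil without base points.
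\end{itemize}

These two steps occupy Sections \ref{s:pol} and \ref{s:char}. Section \ref{s:chpp} contains the computations with the equation, and Section \ref{s:mod} the passage to moduli.

\section{Notation and standard facts}\label{s:not}

1) We write $\sim$ for linear and $\equiv$ for numerical equivalence. Let $S$ be a minimal surface of general type. Then $K_S$ is nef, the irreducible curves orthogonal to $K_S$ are rational, and contracting them gives the canonical model. By the index theorem $K_S^2\,C^2\le(K_SC)^2$ for every divisor $C$, and a nonzero effective divisor $B$ with $K_SB=0$ has $B^2<0$. See \cite{BHPV}.

\medskip

2) Let $\al\colon S\to A$ be a surjective morphism from a smooth projective surface to an Abelian surface. Then $R^i\al_*\om_S=0$ for $i>0$ (Grauert--Riemenschneider), and
$$\al_*\om_S=\hol_A\oplus\mathfrak F,$$
where $\mathfrak F$ is the kernel of the trace. The double dual $\sE$ of $\mathfrak F$ is dual to the Tschirnhaus bundle $\al_*\hol_S/\hol_A$. If $S$ has canonical model $X$, evaluation of the sections of $\mathfrak F$ gives a rational map
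$$\psi\colon X\dashrightarrow\PP(\sE^\vee):=\Proj\Sym\sE.$$
This is the map in the Gorenstein Assumption.

\medskip

3) Let $A'$ be an Abelian surface, $A$ its dual, and $\sP$ the normalized Poincar\'e bundle on $A\times A'$. A line bundle $\sL=\hol_{A'}(D)$ defines the homomorphism $\Phi_D\colon A'\to A$, $z\mapsto t_z^*\sL\otimes\sL^{-1}$, with kernel $\sK(D)$. If $m$ is the addition of $A'$, then
\begin{equation}\label{poinc}
(\Phi_D\times1)^*\sP\cong m^*\sL\otimes p_1^*\sL^{-1}\otimes p_2^*\sL^{-1}.
\end{equation}
If $\sL$ has a nonzero section, it is trivial on the identity component $\sK(D)^0$, and it is ample when $\sK(D)^0=0$.

For $D$ ample we put $\de:=D^2/2$, $G:=\sK(D)$ and $V:=H^0(A',\sL)$. Then $|G|=\de^2$, $A=A'/G$ and $\dim V=\chi(\sL^{\pm1})=\de$. Every divisor $D_1\equiv D$ is linearly equivalent to a translate of $D$. See \cite[Chapters 2--4]{BL}.

\medskip

4) For $D$ ample, the theta group $\sH_D$ consists of the automorphisms of $\sL$ which cover a translation. It is a central extension of $G$ by $\CC^*$. The representation $V$ is irreducible, and every finite dimensional representation on which each $c\in\CC^*$ acts as multiplication by $c$ is a direct sum of copies of $V$ \cite[\S1]{Mum66}. The group $G$ acts on the space $\PP(V)$ of lines in $V$, and we let it act diagonally on $\PP(V)\times A'$.

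Let $\de=2$. Two generators $g_1,g_2$ of $G\cong(\ZZ/2)^2$ lift to anticommuting involutions in $\sH_D$. A basis $x_1,x_2$ of $V$ is {\bf canonical} if, for some such choice,
$$g_1\colon(x_1,x_2)\mapsto(x_1,-x_2),\qquad g_2\colon(x_1,x_2)\mapsto(x_2,x_1).$$
The dual basis $y_1,y_2$ transforms in the same way. So $g_1,g_2$ act on the coordinate $t:=y_2/y_1$ of $\PP^1=\PP(V)$ by $t\mapsto-t$ and $t\mapsto1/t$.

\section{The equation and the invariants of CHPP surfaces}\label{s:chpp}

Here $\de=2$. We set $Z:=\PP^1\times A'$, and write $H$ and $D$ for the pull-backs to $Z$ of a point of $\PP^1$ and of $D$. The three statements of this section are essentially in \cite{AC}; we prove them for completeness.

\begin{lemma}\label{normal}
Every irreducible $G$-invariant surface $\Sigma\in|3H+D|$ is $G$-equivariantly isomorphic to some $X'(\la)$.
\end{lemma}

\begin{proof}
Write $\Sigma=\{x_1P(y)+x_2Q(y)=0\}$. The cubics $P,Q$ are coprime, so $\varphi:=Q/P$ is a rational function of $t$ of degree $3$. Invariance means that
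$$\varphi(-t)=-\varphi(t),\qquad\varphi(1/t)=1/\varphi(t).$$
Hence $\varphi(0)\in\{0,\infty\}$ and $\varphi(1)=\pm1$. The substitutions $t\mapsto1/t$ and $t\mapsto-t$, applied to the factor $\PP^1$ alone, commute with $G$. So we may assume that $\varphi(0)=0$ and $\varphi(1)=1$, and then $\varphi(\infty)=\infty$.

The three zeros of $\varphi$ are finite and are permuted by $t\mapsto-t$, so they are the roots of $t(t^2+\la)$ for some $\la\in\CC$. The poles are their inverses. Since $\varphi(1)=1$, we get $\varphi=(t^3+\la t)/(1+\la t^2)$.
\end{proof}

\begin{proposition}\label{inv}
A CHPP surface $X=X'/G$, where $X'=X'(\la)$, is the canonical model of a surface of general type with $p_g=q=2$ and $K^2=5$. Its Albanese map is the projection to $A=A'/G$ and has degree $3$. The Gorenstein Assumption holds.
\end{proposition}

\begin{proof}
By K\"unneth, the only nonzero cohomology group of $\hol_Z(-3H-D)$ is $H^3$, of dimension $4$. So $X'$ is connected, $q(X')=2$ and $\chi(\hol_{X'})=4$. By adjunction $K_{X'}$ is the restriction of $H+D$; it is ample, with square $(H+D)^2(3H+D)=20$. As $G$ acts freely, $K_X$ is ample, $K_X^2=5$ and $\chi(\hol_X)=1$.

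The projection $X\to A$ has degree $3$, so $2\le q(X)\le q(X')=2$, and $p_g(X)=2$. In the factorization $X\to\Alb(X)\to A$ the first map is not birational. Since $3$ is prime, the second is an isomorphism.

Let $a'\colon X'\to A'$ be the projection. Pushing forward the adjunction sequence $0\to\hol_Z(-2H)\to\hol_Z(H+D)\to\om_{X'}\to0$ gives
$$0\to V^\vee\otimes\sL\to a'_*\om_{X'}\to\hol_{A'}\to0.$$
Since $\Hom(\sL,\hol_{A'})=0$, the trace factors through the last term, and its kernel $\Phi_D^*\mathfrak F$ is $V^\vee\otimes\sL$. Hence the \'etale base change $\Phi_D$ turns $\psi$ into the inclusion $X'\subset\PP(V)\times A'$, and $\psi$ is an embedding.
\end{proof}

\begin{lemma}\label{smooth}
Let $(J,\Theta)$ be the Jacobian of a smooth curve of genus $2$, let $A'\to J$ be an isogeny of degree $2$, and let $D$ be the pull-back of $\Theta$. Then $\de=2$, and $X'(0)$ is smooth for a suitable canonical basis.
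\end{lemma}

\begin{proof}
We have $D^2=4$. The generator $g_1$ of the kernel of the isogeny has a lift of order $2$ which fixes the equation $x_1$ of $D$. Choose $g_2$ as in 4); then $x_1$ and $x_2:=g_2x_1$ form a canonical basis. The curves $\{x_i=0\}$ are smooth, connected and distinct. Their intersection is $G$-invariant and $D^2=|G|$, so they meet transversally.

By symmetry it suffices to consider the chart $y_1\neq0$, where the equation is $x_1+t^3x_2=0$. At a singular point we would have $t^2x_2=0$, hence $x_1=0$, and also $dx_1+t^3dx_2=0$. For $t=0$ this contradicts the smoothness of $D$, and for $x_2=0$ it contradicts transversality.
\end{proof}

\section{The polarization attached to a surface with $p_g=q=2$}\label{s:pol}

Let $S$ be a smooth projective surface with $p_g=q=2$ and surjective Albanese map $\al\colon S\to A$, and let $A':=\Pic^0(A)=\Pic^0(S)$. For an ample divisor $D$ on $A'$ we set
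$$S':=\{(s,z)\in S\times A'\mid\al(s)=\Phi_D(z)\},$$
with projections $\pi\colon S'\to S$ and $\al'\colon S'\to A'$, and we put $D':=\al'^*D$. The surface $S'$ is connected, because $\pi_1(S)\to\pi_1(A)$ is onto. The map $\pi$ is an \'etale Galois cover with group $G=\sK(D)$, and $\al'$ is $G$-equivariant, of the same degree as $\al$.

\begin{proposition}\label{pol}
There is an ample divisor $D$ on $A'$ such that
\begin{itemize}
\item[(a)] $H^0(S',K_{S'}-D')$ contains $V^\vee$ as a representation of $\sH_D$;
\item[(b)] $K_{S'}D'=4\de^2$.
\end{itemize}
\end{proposition}

\begin{proof}
i) \emph{Definition of $D$.} By 2), for $P\in A'$ we have
$$H^i(S,\om_S\otimes\al^*P)=H^i(A,P)\oplus H^i(A,\mathfrak F\otimes P).$$
Since $h^1(\om_S)=2$ and $h^2(\om_S)=1$, taking $P$ trivial gives $H^1(\mathfrak F)=H^2(\mathfrak F)=0$. By semicontinuity the same vanishing holds for $\mathfrak F\otimes P$ with $P$ general. For such $P$, therefore, $\om_S\otimes\al^*P$ has $h^1=h^2=0$ and $h^0=\chi(\om_S)=1$.

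On $S\times A'$ consider
$$\sM:=p_1^*\om_S\otimes(\al\times1)^*\sP,\qquad\text{and set}\quad\sR^i:=R^ip_{2*}\sM.$$
The sheaf $\sR^0$ has rank $1$. Locally it is the kernel of a map of free sheaves \cite[\S5]{Mum}, so it is reflexive, hence invertible. The sheaf $\sR^1$ is torsion, so $c_1(\sR^1)$ is represented by an effective divisor $E$, possibly zero. By Serre duality $\sR^2$ is supported at the origin. Define
$$\sL=\hol_{A'}(D):=(\sR^0)^{-1}\otimes\hol_{A'}(E).$$
Then
\begin{equation}\label{det}
\sum_i(-1)^ic_1(\sR^i)=-D.
\end{equation}
Moreover $\sM\otimes p_2^*\sL$ has a nonzero section $\sigma$, because its direct image on $A'$ is $\hol_{A'}(E)$.

\medskip

ii) \emph{$D$ is ample} (a well known argument, compare \cite[\S3]{BLNP}). Restrict $\sigma$ to $\{s\}\times A'$ for general $s$. Since $\al$ is onto, $\sL\otimes Q$ has a nonzero section for general $Q\in\Pic^0(A')$. By 3), all these bundles are trivial on $\sK(D)^0$. As $\Pic^0(A')\to\Pic^0(\sK(D)^0)$ is onto, this forces $\sK(D)^0=0$. So $\sL\otimes Q$ is ample, and so is $\sL$.

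\medskip

iii) \emph{Separation of the variables.} Let $\sM'$ be the pull-back of $\sM$ to $S'\times A'$, and define $\mu_\pm\colon S'\times A'\to A'$ by $\mu_\pm(s',w):=w\pm\al'(s')$. Formula \eqref{poinc} gives
\begin{equation}\label{sep}
\begin{split}
\sM'\otimes p_2^*\sL&\cong p_1^*\big(\om_{S'}\otimes\al'^*\sL^{-1}\big)\otimes\mu_+^*\sL,\\
\sM'\otimes p_2^*\sL^{-1}&\cong p_1^*\big(\om_{S'}\otimes\al'^*(-1)^*\sL\big)\otimes\mu_-^*\sL^{-1}.
\end{split}
\end{equation}
For the second line one first pulls back \eqref{poinc} by $(-1)\times1$, which replaces $\sP$ by $\sP^{-1}$. The maps $(p_1,\mu_\pm)$ are automorphisms of $S'\times A'$, so the K\"unneth formula applies to both right hand sides.

The pull-back of $\sigma$ is thus a nonzero element of $H^0(K_{S'}-D')\otimes V$, and $H^0(K_{S'}-D')\neq0$. The group $\sH_D$ acts on $\om_{S'}\otimes\al'^*\sL^{-1}$, with $c\in\CC^*$ acting as $c^{-1}$. By 4), the dual of $H^0(K_{S'}-D')$ is a sum of copies of $V$. This proves (a).

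\medskip

iv) \emph{Proof of} (b). Put $e_\pm:=\chi(S\times A',\sM\otimes p_2^*\sL^{\pm1})$. We compute $e_+-e_-$ in two ways.

For a coherent sheaf $\sG$ on $A'$, Riemann--Roch gives $\chi(\sG\otimes\sL)-\chi(\sG\otimes\sL^{-1})=2c_1(\sG)D$. By the Leray spectral sequence and \eqref{det},
$$e_+-e_-=-2D^2=-4\de.$$
On the other hand, $\pi$ is \'etale of degree $\de^2$ and $(-1)^*D\equiv D$, so \eqref{sep} gives $\de^2e_\pm=\de\,\chi(K_{S'}\mp D')$. By Riemann--Roch on $S'$,
$$\de\,(e_+-e_-)=\chi(K_{S'}-D')-\chi(K_{S'}+D')=-K_{S'}D'.$$
Hence $K_{S'}D'=4\de^2$.
\end{proof}

\section{Characterization of CHPP surfaces}\label{s:char}

\begin{proof}[Proof of Theorem \ref{char}]
One implication is Proposition \ref{inv}. Conversely, let $S$ be minimal of general type with $p_g=q=2$, $K_S^2=5$ and $\deg\al=3$. Take $D$ as in Proposition \ref{pol}. The surface $S'$ is again minimal of general type. Setting $K:=K_{S'}$ and $N:=K-D'$, we have
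$$K^2=5\de^2,\qquad KD'=4\de^2,\qquad D'^2=6\de,$$
and therefore
$$KN=\de^2,\qquad N^2=3\de(2-\de).$$

i) \emph{We have $\de=2$, and $V^\vee\subset H^0(N)$ is a pencil without base points.}

The index theorem gives $30\de^3\le16\de^4$, so $\de\ge2$. Write $N\sim M+B$, where $B$ is the fixed part and $M$ the moving part of the linear system defined by $V^\vee$. Since $\dim V^\vee\ge2$, we have $M\neq0$ and $M^2\ge0$, hence $KM>0$ by 1). Thus
$$0\le KB<KN=\de^2.$$
But $B$ is $G$-invariant, so $B=\pi^*B_0$ for a divisor $B_0$ on $S$, and $KB=\de^2K_SB_0$ is a multiple of $\de^2$. Hence $KB=0$.

The components of $B$ are then rational curves, which $\al'$ contracts. So $D'B=0$ and $NB=0$. Consequently
$$0\le M^2=(N-B)^2=3\de(2-\de)+B^2.$$
Here $\de\ge2$, and $B^2<0$ unless $B=0$. We conclude that $\de=2$, $B=0$ and $M^2=0$. A pencil with no fixed part and self-intersection zero has no base points.

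\medskip

ii) \emph{The canonical model $X'$ of $S'$ embeds in $Z=\PP(V)\times A'$.}

The pencil and $\al'$ define a $G$-equivariant morphism $S'\to Z$. Under it $H$ pulls back to $N$, so the ample divisor $H+D$ pulls back to $K$. If $\Sigma$ is the image, we therefore obtain a finite morphism
$$\nu\colon X'\to\Sigma\qquad\text{with}\qquad K_{X'}\sim\nu^*(H+D).$$
The degree of $\nu$ divides both $\deg\al'=3$ and $ND'=16-12=4$. So $\nu$ is birational, and $\Sigma\sim3H+D_1$ for a divisor $D_1$ on $A'$ with
$$D_1D=\Sigma\cdot H\cdot D=ND'=4=D^2.$$

By adjunction $\om_\Sigma=\hol_\Sigma(H+D_1)$. Duality for the finite birational map $\nu$ gives $\om_{X'}\cong\mathfrak c\otimes\nu^*\om_\Sigma$, where $\mathfrak c\subset\hol_{X'}$ is the conductor ideal. As $\om_{X'}$ is invertible, $\mathfrak c$ is the ideal of an effective Cartier divisor
$$\Gamma\sim\nu^*(D_1-D).$$
The push-forward of $\Gamma$ to $A'$ is effective and has class $3(D_1-D)$, which is orthogonal to the ample divisor $D$. So this push-forward is zero, and $D_1\equiv D$. It follows that $\Gamma\equiv0$, hence $\Gamma=0$. The conductor is thus the unit ideal, which means that $\nu$ is an isomorphism.

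\medskip

iii) \emph{Conclusion.} Translations of $A'$ commute with $G$, so by 3) we may translate $\Sigma$ and assume $D_1\sim D$. By Lemma \ref{normal}, $X'$ is $G$-equivariantly isomorphic to some $X'(\la)$. It has at most rational double points, and $X'/G$ is the canonical model of $S$.
\end{proof}

\begin{remark}
Step i) also excludes $K_S^2=5$ with $\deg\al=2$. In that case $D'^2=4\de$, the index theorem still gives $\de\ge2$, and we would get $0\le M^2=\de(4-3\de)+B^2<0$. This case was the subject of a question in \cite{AC}, first answered in \cite{DJZ}.
\end{remark}

\section{The moduli space of CHPP surfaces}\label{s:mod}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak M$ be the set of CHPP surfaces in the Gieseker moduli space, for which we refer to \cite[\S3]{Cat11}. It is nonempty by Lemma \ref{smooth}, and its surfaces satisfy the Gorenstein Assumption by Proposition \ref{inv}.

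\medskip

i) \emph{$\mathfrak M$ is open and closed.} Minimal surfaces in one connected component are orientedly diffeomorphic, and have the same $p_g$, $q$ and $K^2$. When $q=2$, the Albanese map has degree $3$ exactly when the image of the cup product
$$\textstyle\bigwedge^4H^1(S,\ZZ)=H^4(\Alb(S),\ZZ)\longrightarrow H^4(S,\ZZ)$$
has index $3$. This is again a topological condition, as observed in \cite{Cat91}. By Theorem \ref{char}, $\mathfrak M$ is a union of connected components.

\medskip

ii) \emph{Parameter spaces.} To work in families, we describe the equations without choosing a basis. Given $(A',D)$ of type $(1,2)$, set
$$U:=\big(\Sym^3V^\vee\otimes V\otimes\textstyle\bigwedge^2V\big)^G.$$
This makes sense because the centre of $\sH_D$ acts trivially on the tensor product. The involutions $g_1,g_2$ have determinant $-1$ on $V$. So, in any canonical basis, $U$ is the space of equations which change sign under both of them, namely
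$$x_1(ay_2^3+by_1^2y_2)-x_2(ay_1^3+by_1y_2^2),\qquad a,b\in\CC.$$
For $a=0$ the equation is reducible. For $(a,b)=(1,\la)$ it is obtained from that of $X'(\la)$ by the substitution $(y_1,y_2)\mapsto(y_2,-y_1)$, which commutes with $G$ on $\PP^1$. Hence the CHPP surfaces built from $(A',D)$ are exactly the quotients $\{f=0\}/G$, where $0\neq f\in U$ and $\{f=0\}$ has at most rational double points. Translating $D$ does not change their isomorphism classes.

Now let $(A',\sL)$ vary in an algebraic family over an irreducible variety $T$. The spaces $V$ form a vector bundle and the groups $G$ a finite \'etale group scheme, so the spaces $U$ form a vector bundle $\sU_T$ of rank $2$. Having at most rational double points is an open condition. We obtain an open subset $\sU_T^\circ$ of the total space and a morphism
$$\sU_T^\circ\to\mathfrak M,$$
whose image consists of all the CHPP surfaces built from members of the family.

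\medskip

iii) \emph{Irreducibility.} The moduli space $\sA_{1,2}$ of $(1,2)$-polarized Abelian surfaces is irreducible of dimension $3$. Adding level structures, one gets an irreducible finite cover $T\to\sA_{1,2}$ which carries such a family (see \cite[Chapter 8]{BL}). For this $T$ the morphism $\sU_T^\circ\to\mathfrak M$ is onto. So $\mathfrak M$ is irreducible, and by i) it is a connected component.

\medskip

iv) \emph{Unirationality and the Main Stream.} As in \cite{AC}, we use six ordered points on a line. Let $T_0\subset\CC^6$ be the set of $6$-tuples $(u_i)$ with distinct entries. Over $T_0$ we have the genus $2$ curves $C\colon v^2=\prod(u-u_i)$, with Weierstrass points $w_1,\dots,w_6$. We also have their Jacobians $J$, the theta divisors $\Theta=C-w_1$, and the points $\eta=w_1-w_2$ of order $2$. Let $A'\to J$ be the isogeny dual to $J\to J/\langle\eta\rangle$, and let $D$ be the pull-back of $\Theta$.

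The pair $(A',D)$ determines $(J,\Theta)$ up to finitely many choices, since $J$ is the quotient of $A'$ by a subgroup of $G$. By Torelli's theorem the image of $T_0$ in $\sA_{1,2}$ has dimension $3$, so it contains a dense open set $\Omega$. The part of $\sU_T^\circ$ lying over $\Omega$ is dense in $\sU_T^\circ$. Hence $\sU_{T_0}^\circ\to\mathfrak M$ is dominant. As $\sU_{T_0}$ is a vector bundle over a rational variety, $\mathfrak M$ is unirational.

By Lemma \ref{smooth} and Proposition \ref{inv}, the dual of every member $A'$ of this family is the Albanese variety of a CHPP surface. With their dual polarizations, these again form an algebraic family with three moduli. So $\mathfrak M$ is of the Main Stream.

\medskip

v) \emph{Uniqueness.} Suppose that a component contains a surface with $p_g=q=2$, $K^2=5$ and Albanese map of degree $3$. By Theorem \ref{char} it meets $\mathfrak M$, so it equals $\mathfrak M$ by iii). This applies to the component constructed in \cite{PP}, whose surfaces have these invariants.
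\end{proof}

\end{document}
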